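\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{kkm}{KKM Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Distributional Competition without Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of Whitmeyer's theorem that a symmetric equilibrium exists when competitors choose performance distributions at a convex cost. The proof applies the finite-dimensional KKM lemma to the first-order condition and uses neither smoothed strategies nor an existence theorem for discontinuous games. The same condition yields short proofs of his theorems on prize inequality and on R\&D races, with no preliminary analysis of atoms.
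\end{abstract}

\section{Introduction}\label{sec:intro}

I revisit the games of \citet{Whitmeyer2026}, in which each player pays a convex cost to select the distribution of her performance and is rewarded according to how her draw compares with those of her rivals. The central general result of that paper is that a symmetric equilibrium exists (his Proposition 3.1). Its two theorems concern applications: more unequal prizes raise output in the increasing convex order (his Theorem 4.3), and racing firms make discoveries sooner than a planner would have them do (his Theorem 5.3). I prove all three at full strength.

The common difficulty is that payoffs jump at ties. The original proofs respond by removing atoms, first from deviations and then from equilibria. That work is unnecessary. The first-order condition can be tested one performance level at a time, and a level at which ties occur can be replaced by a slightly higher one. Doing so weakly raises the prize and barely changes the marginal cost.

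I start with existence. The original argument uses six lemmas to verify the hypotheses of \citet[Theorem 4.1]{reny}. Mine rests on the observation that a distribution cannot put all of its weight on levels whose net return is above average. This is exactly the covering hypothesis of the Knaster--Kuratowski--Mazurkiewicz (KKM) lemma. That lemma and compactness supply a candidate, which satisfies the first-order condition away from its atoms by continuity, and at its atoms by monotonicity. Better-reply security, smoothed deviations, and Reny's theorem all drop out.

Next I turn to rank-order contests. The original proof excludes atoms at the top, in the interior, and at the bottom by separate arguments, establishes indifference on the support, and locates the bottom of the support. I replace these steps with one inequality whose two sides have the same integral. A tangent-line bound then compares prize vectors, in place of Pigou--Dalton transfers, single crossing, and the quantile characterization of the convex order. The original requirement that the first prize strictly exceed the second is not needed.

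Last, in the R\&D race, I keep Whitmeyer's pair of deviations but bound a firm's gain from acceleration draw by draw. This removes both the exclusion of atoms and the Stieltjes integration by parts.

\smallskip

\noindent\textbf{Roadmap.} After reviewing earlier work in \S\ref{sec:lit}, I set out the model in \S\ref{sec:env} and state the existence theorem in \S\ref{sec:results}. Contests occupy \S\ref{sec:roco} and races \S\ref{sec:rd}. The proofs are in Appendices \ref{app:exist}, \ref{app:roco}, and \ref{app:rd}. None of the three theorems depends on another.

\subsection{Related Literature}\label{sec:lit}

The closest work is \citet{Whitmeyer2026}, whose proofs are the only ones I know at this level of generality. Besides the model and the statements, I take several ideas from him: that the aggregate prize makes the payoff at symmetric profiles continuous, that the highest performance level is dominated by the lowest, and that a budget equation fixes the scale of marginal costs in contests. The first-order approach to choosing a distribution comes from \citet{GRS}.

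Combining the lemma of \citet{KKM} with compactness is the method of \citet{Fan}. Its use for variational inequalities is classical \citep[see][]{BNS}, and \citet{BTZ} bring it to discontinuous games.\footnote{\citet{PY} and \citet{OS} give further verifiable conditions for existence, the latter for games whose discontinuities occur at ties.} Passing to the limit only at deviations that miss the atoms of the limiting strategy goes back to \citet{DM}. What I add is that these devices, applied to the first-order condition rather than to payoffs, handle ties and nonlinear costs together.

When costs are linear in the distribution, the contest equilibrium is known from \citet{BK} and \citet{FNS}, and the effect of prize inequality from the latter. \citet{KKR} study prize design when contestants also choose risk. \citet{GHS} obtain existence from Reny's theorem and compare prizes through Schur-convexity. My comparison step is of the same kind: it is the textbook proof of the inequality of \citet{Karamata}, applied to order statistics. \citet{RW}, who study loss-averse contestants, compare the expenditure at an atom with the average benefit over the corresponding quantiles, which is close in spirit to my treatment of ties.

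Excessive speed in patent races is an old theme \citep{DS}. Comparing two solutions through their pointwise maximum and minimum is a standard lattice argument \citep{Topkis}, and its application to this race is Whitmeyer's.

\section{Formal Environment}\label{sec:env}

Let \(\F\) be the set of cdfs on \([0,1]\). With the topology of weak convergence, it is compact and metrizable. Each of \(n\ge2\) players selects some \(F_i\in\F\), performances \(X_i\sim F_i\) are drawn independently, and player \(i\) receives
\[\E\left[\pi_i(X_1,\dots,X_n)\right]-C(F_i).\]
The Borel function \(\pi_i\) is her prize, averaged over any tie-breaking. A cdf \(F\) is a \textit{symmetric equilibrium} if it is a best response when every rival uses \(F\). The assumptions are those of \citet{Whitmeyer2026}.

\begin{assumption}\label{ass:prize}
The prizes have the following properties.
\begin{enumerate}[noitemsep,label=(P\arabic*),leftmargin=*]
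\item\label{P1} \(0\le\pi_i\le\bar\pi\) for some finite \(\bar\pi\).
\item\label{P2} Exchanging two players' performances exchanges their prizes and leaves the other prizes unchanged.
\item\label{P3} \(\pi_i\) is continuous wherever \(x_i\ne x_j\) for all \(j\ne i\).
\item\label{P4} \(\pi_i\) is nondecreasing in \(x_i\).
\item\label{P5} The total prize \(\Pi\coloneqq\sum_i\pi_i\) is continuous.
\end{enumerate}
\end{assumption}

Write \(\delta C(F;H-F)\) for the right derivative of \(\varepsilon\mapsto C((1-\varepsilon)F+\varepsilon H)\) at \(0\).

\begin{assumption}\label{ass:cost}
The cost \(C\colon\F\to\R\) has the following properties.
\begin{enumerate}[noitemsep,label=(C\arabic*),leftmargin=*]
\item\label{C1} \(C\) is convex and continuous.
\item\label{C2} Each \(F\) has a continuous marginal cost \(c_F\colon[0,1]\to\R\), meaning that \(\delta C(F;H-F)=\int c_F\,d(H-F)\) for all \(H\in\F\).
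\item\label{C3} For some \(\eta_1>0\) and all \(F\), \(c_F(1)-c_F(0)\ge\bar\pi+\eta_1\).
\end{enumerate}
\end{assumption}

\subsection{Discussion of Assumptions}

Two consequences of the assumptions matter below. Let \(X_1,\dots,X_n\) be i.i.d. with cdf \(F\), and let \(a_F(x)\coloneqq\E[\pi_1(x,X_2,\dots,X_n)]\) be the expected prize from performance \(x\). First, by \ref{P2}, all players expect the same share of the total prize, whether or not \(F\) has atoms:
\begin{equation}\label{eq:share}
\int a_F\,dF=\frac1n\int\Pi\,dF^{\otimes n}.
\end{equation}
Second, difference quotients of a convex function are monotone, so
\begin{equation}\label{eq:convex}
\delta C(F;H-F)\le\frac{C((1-\varepsilon)F+\varepsilon H)-C(F)}{\varepsilon},\qquad\forall\ \varepsilon\in(0,1].
\end{equation}
The marginal cost \(c_F\) is not assumed to vary continuously with \(F\). The right-hand sides of \eqref{eq:share} and \eqref{eq:convex} do, and this will suffice.

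\section{Results}\label{sec:results}

\subsection{The First-Order Condition}

Define the net return to performance \(x\), and its average, by
\[\Phi(F,x)\coloneqq a_F(x)-c_F(x)\qquad\text{and}\qquad\lambda(F)\coloneqq\int\Phi(F,x)\,dF(x).\]

\begin{lemma}\label{lem:foc}
Under Assumptions \ref{ass:prize} and \ref{ass:cost}, the following are equivalent:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item\label{foc1} \(F\) is a symmetric equilibrium;
\item\label{foc2} \(\int a_F\,d(H-F)\le\delta C(F;H-F)\) for all \(H\in\F\);
\item\label{foc3} \(\Phi(F,x)\le\lambda(F)\) for all \(x\in[0,1]\).
\end{enumerate}
\end{lemma}

In words, \(F\) is an equilibrium exactly when no performance level has an above-average net return.\footnote{This also gives the characterization in \citet[Proposition 3.7]{Whitmeyer2026}, which adds equality on the support. Since \(\lambda(F)\) is the mean of \(\Phi(F,\cdot)\), \ref{foc3} forces equality \(F\)-almost everywhere. Equality thus holds at atoms. It holds at the other points of the support because \(\Phi(F,\cdot)\) is continuous there, by \ref{P3} and dominated convergence.}

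\subsection{Equilibrium Existence}

\begin{theorem}\label{thm:exist}
Every game satisfying Assumptions \ref{ass:prize} and \ref{ass:cost} has a symmetric pure-strategy equilibrium \(F\in\F\).
\end{theorem}

Appendix \ref{app:exist} proves the lemma and the theorem. For each \(x\), we collect the distributions at which \(x\) has no better than an average return. An equilibrium is a point common to all of these sets. Ties may keep the sets from being closed, so we find a point common to their closures. Such a point can violate \ref{foc3} only at its own atoms. But a violation at an atom below \(1\) would spread to the levels just above it, most of which are not atoms, and a violation at \(1\) would imply one at \(0\).\footnote{The argument uses the feasibility of point masses. I do not treat the restricted strategy sets of Whitmeyer's online appendix.}

\section{Specialization I: Rank-Order Contests}\label{sec:roco}

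A \textit{prize vector} \(\mathbf v\) has \(v_1\ge\dots\ge v_n=0\) and \(\sum_kv_k=1\). The player ranked \(k\)-th receives \(v_k\), and ties are broken uniformly. We say that \(\mathbf w\) \textit{majorizes} \(\mathbf v\) if \(\sum_{k\le m}w_k\ge\sum_{k\le m}v_k\) for every \(m\).

\begin{assumption}\label{ass:contest}
\(C(F)=\Upsilon(z_F)\) with \(z_F\coloneqq\int\gamma\,dF\), where
\begin{enumerate}[noitemsep,leftmargin=*]
\item \(\gamma\) is a continuous, concave, strictly increasing function on \([0,1]\) that vanishes at \(0\);
\item \(\Upsilon\) is an increasing convex \(C^1\) function on \([0,\gamma(1)]\), and \(z\Upsilon'(z)\) is strictly increasing; and
\item \(\Upsilon'(0)\gamma(1)>1\).
\end{enumerate}
\end{assumption}

Assumptions \ref{ass:prize} and \ref{ass:cost} then hold with \(\bar\pi=1\), \(\Pi\equiv1\), and \(c_F=\Upsilon'(z_F)\gamma\). As \(z\Upsilon'(z)\) rises continuously from \(0\) to above \(1\), it equals \(1/n\) at exactly one point \(z^*\). Set \(\alpha\coloneqq\Upsilon'(z^*)\). This number does not depend on the prizes, and \(\alpha\gamma(1)>1\). Finally, let
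\[\Psi(q;\mathbf v)\coloneqq\sum_{k=1}^n\binom{n-1}{k-1}q^{n-k}(1-q)^{k-1}v_k\]
be the expected prize from a score of \(q\) against \(n-1\) independent uniform scores on \([0,1]\). It is a nondecreasing polynomial running from \(0\) to \(v_1\in(0,1]\), and is therefore strictly increasing.

\begin{lemma}\label{lem:roc}
Under Assumption \ref{ass:contest}, each prize vector \(\mathbf v\) has exactly one symmetric equilibrium. It is the distribution of \(\gamma^{-1}(\Psi(U;\mathbf v)/\alpha)\), where \(U\) is uniform on \([0,1]\).
\end{lemma}

\begin{theorem}\label{thm:icx}
Under Assumption \ref{ass:contest}, let \(X\) and \(Y\) be the equilibrium performances for prize vectors \(\mathbf v\) and \(\mathbf w\). If \(\mathbf w\) majorizes \(\mathbf v\), then \(\E[f(Y)]\ge\E[f(X)]\) for every increasing convex \(f\colon[0,1]\to\R\).
\end{theorem}

The proofs are in Appendix \ref{app:roco}. By just beating the \(q\)-th quantile of her rivals' distribution, a player secures an expected prize of at least \(\Psi(q;\mathbf v)\). Averaged over \(q\), these guarantees already exhaust her share \(1/n\) of the budget, which leaves no room for slack. That the equilibrium is atomless and has \(0\) in its support can be read off the resulting formula.

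\citet{Whitmeyer2026} also requires \(v_1>v_2\) and \(w_1>w_2\), which he uses to exclude atoms. Without that step, the theorem also covers contests with several equal top prizes.

\section{Specialization II: Risky R\&D}\label{sec:rd}

Now \(\F\) consists of cdfs of breakthrough times in \([0,\infty]\). The first firm to succeed, at time \(t\), earns \(V(t)\coloneqq e^{-rt}\), where \(r>0\) and \(V(\infty)\coloneqq0\). Ties are broken uniformly. The substitution \(x=1/(1+t)\) places this game in the setting of \S\ref{sec:env}.

A planner assigns the same cdf \(H\) to every firm and maximizes the payoff per firm. Because \(V(t)=\int_t^\infty rV(s)\,ds\), her objective is
\begin{equation}\label{eq:planner}
W(H)=\frac1n\int_0^\infty rV(s)\left[1-(1-H(s))^n\right]ds-C(H).
\end{equation}
Under \ref{C1}, \(W\) is continuous and strictly concave, so it has exactly one maximizer. Fix a finite atomless Borel measure \(\eta\) on \([0,\infty]\).

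\begin{assumption}\label{ass:rd}
There are functions \(m_H\in L^1(\eta)\), one for each \(H\in\F\), such that for all \(F,G\in\F\),
\[\delta C(F;G-F)=\int m_F\,(G-F)\,d\eta\qquad\text{and}\qquad\int(G-F)^+(m_G-m_F)\,d\eta\ge0.\]
\end{assumption}

\begin{theorem}\label{thm:rd}
Under Assumption \ref{ass:rd}, if \(F\) is a symmetric equilibrium and \(G\) maximizes \(W\), then \(F(t)\ge G(t)\) for every \(t\in[0,\infty]\).
\end{theorem}

The proof is in Appendix \ref{app:rd}. A firm that speeds up collects its prize sooner and also wins more often. The first effect alone is at least as large as the social gain, so the second, which is where ties matter, can be discarded. As a result, Whitmeyer's endpoint condition (his Assumption 5.2) is not needed for the comparison.

\appendix

\section{Equilibrium Existence Proof}\label{app:exist}

\subsection{Auxiliary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:foc}]
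Against \(F\), the strategy \(H\) earns \(\int a_F\,dH-C(H)\). Under \ref{foc1}, the gain from deviating to \((1-\varepsilon)F+\varepsilon H\) is nonpositive. Dividing by \(\varepsilon\) and letting \(\varepsilon\downarrow0\) gives \ref{foc2}. Conversely, \ref{foc2} and \eqref{eq:convex} with \(\varepsilon=1\) give \ref{foc1}. By \ref{C2}, \ref{foc2} says that \(\int\Phi(F,x)\,dH(x)\le\lambda(F)\) for all \(H\). This holds if and only if it holds for point masses, which is \ref{foc3}.
\end{proof}

Apart from standard facts about weak convergence, the only outside result we need is the following form of Brouwer's theorem \citep{KKM}.\footnote{Here is the derivation. If the sets had no common point, \(p\mapsto\left(\operatorname{dist}(p,L_x)\right)_{x\in S}/\sum_{y\in S}\operatorname{dist}(p,L_y)\) would map the simplex continuously into itself. A fixed point \(p\) would lie outside \(L_x\) whenever \(p_x>0\), contrary to the hypothesis.}

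\begin{kkm}
Let \(S\) be a nonempty finite set, and let \(L_x\), \(x\in S\), be closed subsets of the simplex of probability vectors on \(S\). If every \(p\) in the simplex belongs to \(L_x\) for some \(x\) with \(p_x>0\), then the sets \(L_x\) have a common point.
\end{kkm}

\subsection{Proof of Theorem \ref{thm:exist}}

\begin{proof}
For \(x\in[0,1]\), let \(K_x\) be the closure of \(\{H\in\F\colon\Phi(H,x)\le\lambda(H)\}\). If \(H\) has finite support, then \(\lambda(H)\) is an average of \(\Phi(H,\cdot)\) over that support, so \(H\in K_x\) for some \(x\) in the support. Hence, for any finite \(S\subseteq[0,1]\), the KKM lemma applies to the simplex of distributions on \(S\) and shows that the sets \(K_x\), \(x\in S\), intersect. Since \(\F\) is compact, some \(F\) belongs to every \(K_x\). By Lemma \ref{lem:foc}, it suffices to show that \(\Phi(F,x)\le\lambda(F)\) for all \(x\).

First suppose that \(x\) is not an atom of \(F\). Take \(F_m\to F\) with \(\Phi(F_m,x)\le\lambda(F_m)\), and let \(I_x\) be the cdf of the point mass at \(x\). By \eqref{eq:share}, \ref{C2}, and \eqref{eq:convex}, for every \(\varepsilon\in(0,1]\),
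\[a_{F_m}(x)-\frac1n\int\Pi\,dF_m^{\otimes n}\le\delta C(F_m;I_x-F_m)\le\frac{C((1-\varepsilon)F_m+\varepsilon I_x)-C(F_m)}{\varepsilon}.\]
By \ref{P1} and \ref{P3}, \(\pi_1(x,\cdot)\) is bounded and is continuous at \(F^{\otimes(n-1)}\)-almost every point, so \(a_{F_m}(x)\to a_F(x)\) by the portmanteau theorem. As \(\Pi\) and \(C\) are continuous, the inequality between the outer expressions passes to the limit \(F\). Letting \(\varepsilon\downarrow0\) then gives \(a_F(x)-\int a_F\,dF\le c_F(x)-\int c_F\,dF\), that is, \(\Phi(F,x)\le\lambda(F)\).

Now take any \(x<1\). Since \(F\) has at most countably many atoms, there are non-atoms \(x_k\downarrow x\). By \ref{P4} and the continuity of \(c_F\),
\[a_F(x)\le a_F(x_k)\le\lambda(F)+c_F(x_k)\longrightarrow\lambda(F)+c_F(x).\]
Finally, \ref{P1} and \ref{C3} give \(\Phi(F,1)\le\Phi(F,0)\le\lambda(F)\).
\end{proof}

\section{Rank-Order Contest Proofs}\label{app:roco}

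Let \(U_1,\dots,U_n\) be independent and uniform on \([0,1]\), and write \(U_{(1)}\ge\dots\ge U_{(n)}\) for their ordered values. For every bounded Borel function \(h\),
\begin{equation}\label{eq:rank}
\int_0^1h(q)\Psi(q;\mathbf v)\,dq=\frac1n\sum_{k=1}^nv_k\,\E\left[h(U_{(k)})\right].
\end{equation}
Indeed, if \(R_i\) is the rank of \(U_i\), both sides equal \(\E[h(U_i)v_{R_i}]\): condition on \(U_i\) for the left side, and average over \(i\) for the right. In particular, \(\Psi(\cdot;\mathbf v)\) has integral \(1/n\).

\begin{proof}[Proof of Lemma \ref{lem:roc}]
Let \(F\) be a symmetric equilibrium with quantile function \(Q\), and put \(\beta\coloneqq\Upsilon'(z_F)\). By Lemma \ref{lem:foc} and \eqref{eq:share},
\[a_F(x)\le\lambda+\beta\gamma(x)\quad\forall\ x\in[0,1],\qquad\text{where}\qquad\lambda=\frac1n-\beta z_F.\]
Taking \(x=0\) shows that \(\lambda\ge0\). We claim that
\begin{equation}\label{eq:squeeze}
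\Psi(q;\mathbf v)\le\lambda+\beta\gamma(Q(q)),\qquad\forall\ q\in(0,1).
\end{equation}
If \(Q(q)=1\), the right side exceeds \(1\). Otherwise, represent the rivals' performances as \(Q(U_j)\). Any \(x>Q(q)\) strictly beats every rival with \(U_j\le q\), so \(\Psi(q;\mathbf v)\le a_F(x)\le\lambda+\beta\gamma(x)\). Letting \(x\downarrow Q(q)\) proves the claim.

Both sides of \eqref{eq:squeeze} have integral \(1/n\), so they agree almost everywhere. Since \(\Psi(q;\mathbf v)\to0\) as \(q\downarrow0\), this forces \(\lambda=0\). Hence \(z_F\Upsilon'(z_F)=1/n\), so \(\beta=\alpha\) and \(Q=\gamma^{-1}(\Psi(\cdot;\mathbf v)/\alpha)\) almost everywhere.

Conversely, the cdf \(F\) with this quantile function is atomless and has \(z_F=1/(n\alpha)=z^*\). Thus \(c_F=\alpha\gamma\), \(\lambda(F)=0\), and \(a_F(x)=\Psi(F(x);\mathbf v)=\min\{\alpha\gamma(x),v_1\}\le c_F(x)\). By Lemma \ref{lem:foc}, \(F\) is an equilibrium.
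\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:icx}]
Since \(\gamma\) is increasing and concave, \(\varphi(s)\coloneqq f(\gamma^{-1}(s/\alpha))\) is increasing and convex on \([0,\alpha\gamma(1)]\). As \(\alpha\gamma(1)>1\), its right derivative \(\varphi'_+\) is bounded on \([0,1]\). The function \(h(q)\coloneqq\varphi'_+(\Psi(q;\mathbf v))\) is nondecreasing, so the numbers \(h_k\coloneqq\E[h(U_{(k)})]\) satisfy \(h_1\ge\dots\ge h_n\). Lemma \ref{lem:roc}, the tangent-line inequality for \(\varphi\), identity \eqref{eq:rank}, and summation by parts give, in turn,
\begin{align*}
\E[f(Y)]-\E[f(X)]&=\int_0^1\left[\varphi(\Psi(q;\mathbf w))-\varphi(\Psi(q;\mathbf v))\right]dq\\
&\ge\int_0^1h(q)\left[\Psi(q;\mathbf w)-\Psi(q;\mathbf v)\right]dq\\
&=\frac1n\sum_{k=1}^n(w_k-v_k)h_k
=\frac1n\sum_{m=1}^{n-1}(h_m-h_{m+1})\sum_{k=1}^m(w_k-v_k).
\end{align*}
Each inner sum is nonnegative because \(\mathbf w\) majorizes \(\mathbf v\).
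\end{proof}

\section{R\&D Proof}\label{app:rd}

\begin{proof}[Proof of Theorem \ref{thm:rd}]
Let \(D\coloneqq(G-F)^+\), so that \(F+D=\max\{F,G\}\) and \(G-D=\min\{F,G\}\) are cdfs. Generate \(T\sim F\) and \(T'\sim F+D\) by applying their quantile functions to the same uniform draw. Then \(T'\le T\) and \(\mathbb P(T'\le s<T)=D(s)\).

Against \(F\), a breakthrough at time \(t\) earns \(a_F(t)=V(t)p(t)\), where the winning probability \(p\) is nonincreasing and satisfies \(p(t)\ge(1-F(t))^{n-1}\). Therefore,
\[a_F(T')-a_F(T)\ge\left(V(T')-V(T)\right)p(T')\ge\int_{T'}^{T}rV(s)(1-F(s))^{n-1}\,ds.\]
Taking expectations gives the first inequality in the chain
\begin{align*}
\int_0^\infty rV(1-F)^{n-1}D\,ds&\le\E\left[a_F(T')-a_F(T)\right]\le\int m_FD\,d\eta\\
&\le\int m_GD\,d\eta\le\int_0^\infty rV(1-G)^{n-1}D\,ds.
\end{align*}
The second says that a firm's payoff from \(F+\varepsilon D\) has a nonpositive right derivative at \(\varepsilon=0\). The third is Assumption \ref{ass:rd}. The fourth says, by \eqref{eq:planner}, that \(W(G-\varepsilon D)\) has a nonpositive right derivative at \(\varepsilon=0\).

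But \((1-F)^{n-1}>(1-G)^{n-1}\) wherever \(D>0\). Hence \(D\) vanishes Lebesgue-almost everywhere and, being right-continuous, on all of \([0,\infty)\). At \(\infty\), both cdfs equal \(1\).
\end{proof}

\end{document}
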